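\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\BC}{\mathcal{BC}^{\infty}}
\newcommand{\Sym}[1]{S^{#1}_{\rho}}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newcommand{\mw}{\mathbin{\sharp}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{A Short Proof of the Two-parameter Expansion of the Magnetic Weyl Product}
\author{Claude}
\date{Autonomous unpublished manuscript}
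\maketitle

\begin{abstract}
Lein showed that the magnetic Weyl product of two H\"ormander symbols has an asymptotic expansion in a semiclassical parameter $\eps$ and a coupling constant $\lambda$. We give a short, self-contained proof of this theorem for all weights $\rho\in[0,1]$, with the explicit coefficients and a remainder bound that is uniform in both parameters. Once the symbols are localized in momentum, their product is an ordinary iterated integral, and $\eps$ enters the integrand only as a dilation. A single application of Taylor's formula then gives the terms of the expansion, the size of the remainder and its symbol class. No oscillatory integral has to be regularized.
\end{abstract}

\tableofcontents

\section{Introduction}

Perturbation theory for a quantum particle in a magnetic field is often done on phase space: the operator product is replaced by a product of symbols, which is then expanded in the small parameters of the problem. The gauge-covariant framework for this is magnetic Weyl calculus \cite{Mue99,KO02,MP04,IMP07}. Its product was expanded jointly in a semiclassical parameter $\eps$ and a coupling constant $\lambda$ by Lein \cite[Theorem~1.1]{Lei10}. The purpose of this note is to give a simpler proof of that result.

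We work in the setting of \cite{Lei10}. The magnetic field $B=\dd A$ on $\R^d$ is identified with the real matrix $B_{rs}=\partial_rA_s-\partial_sA_r$. Its entries belong to $\BC$, that is, they are smooth and bounded together with all their derivatives. The vector potential $A$ is real and smooth, and each of its derivatives is polynomially bounded. For $m\in\R$ and $\rho\in[0,1]$, the H\"ormander class $\Sym{m}$ consists of the smooth functions on $\R^d\times\R^d$ for which all seminorms
\[
\sup_{x,\xi}\,\jb{\xi}^{-m+|\alpha|\rho}\,\bigl|\partial_x^a\partial_\xi^\alpha f(x,\xi)\bigr|,
\qquad \jb{\xi}:=(1+|\xi|^2)^{1/2},
\]
are finite. Let $0<\eps\le1$ and $0\le\lambda\le1$, and put
\[
\hat f(x,y):=\frac{1}{(2\pi)^d}\int\dd\eta\;e^{-iy\cdot\eta}f(x,\eta),
\qquad
\Lambda(v,v'):=\exp\Bigl(-\frac{i\lambda}{\eps}\int_{[\eps v,\eps v']}A\Bigr).
\]
The magnetic quantization $\Op(f)=\Op^A_{\eps,\lambda}(f):\Sch(\R^d)\to\Sch'(\R^d)$ of a tempered distribution $f$ is defined through its distribution kernel,
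\begin{equation}\label{Op}
\bigl(\Op(f)\varphi\bigr)(v)=\int\dd y\;\Lambda(v,v+y)\,\hat f\bigl(\eps(v+\tfrac y2),y\bigr)\,\varphi(v+y).
\end{equation}
It sends $x$ to multiplication by $\eps v$, and $\xi$ to the kinetic momentum $-i\nabla_v-\lambda A(\eps v)$.

The kernel arises from $f$ by a partial Fourier transform, a linear change of variables and multiplication by $\Lambda$. These are automorphisms of $\Sch(\R^{2d})$ and of $\Sch'(\R^{2d})$. Hence $\Op$ is injective, and $\langle\psi,\Op(f)\varphi\rangle=\int f\,W_{\psi\varphi}$ for a Schwartz function $W_{\psi\varphi}$ that does not depend on $f$. By Fubini's theorem,
\begin{equation}\label{superpose}
\Op\Bigl(\int\dd\tau\,f_\tau\Bigr)=\int\dd\tau\;\Op(f_\tau)
\end{equation}
holds weakly whenever $\int\dd\tau\,|f_\tau|$ is polynomially bounded on phase space.

The \emph{magnetic Weyl product} $\mw=\sharp^B_{\eps,\lambda}$ is defined by
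\[
\Op(f\mw g)=\Op(f)\,\Op(g).
\]
That this makes sense for H\"ormander symbols will be proved along the way.

\subsection{Comparison with earlier proofs}

Lein starts from an oscillatory integral for $f\mw g$. He expands the exponential of its phase and inserts a separate expansion of the magnetic flux, computed from three line integrals in the transversal gauge. This leaves two kinds of remainder. Each is sorted by its numbers of position and momentum factors and then estimated by a lemma on oscillatory integrals, whose proof balances four weights with interdependent exponents \cite[Sections~2.3, 2.4 and Appendices~B--D]{Lei10}. The theorem is also treated in \cite[Section~3.5]{Lei12}, and operator-valued symbols are considered in \cite{DLS22}. For $\eps=\lambda=1$ and $\rho>0$, the expansion of \cite{IMP07} was simplified in \cite[Sections~2.4, 2.5]{LMR10}, where the product is again an oscillatory integral. A semiclassical expansion under finite regularity assumptions appears in \cite[Appendix~A]{CY26}.

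Our proof rests on two observations.
\begin{enumerate}
\item Taken through a window, the Fourier transform of a symbol in the momentum variable is a Schwartz function. It absorbs the polynomial growth of the derivatives of the magnetic phase, which is the specifically magnetic difficulty. The only estimate left is the decay of the Fourier transform of a Schwartz function.
\item The resulting integrand depends on $\eps$ only through $\eps w$, where $w$ collects the variables dual to the two momenta. Each order of Taylor's formula therefore brings one power of $\eps$ together with one factor of $w$, and that factor acts as a momentum derivative. There is a single remainder, and its size and symbol class are read off together.
\end{enumerate}

The ingredients have precedents. Windowed Fourier transforms were used to study the non-magnetic calculus by Sj\"ostrand \cite{Sjo94} and Gr\"ochenig \cite{Gro06}. The closest method in the magnetic setting is that of Cornean, Helffer and Purice \cite{CHP18,CHP24} and Thorn \cite{Tho25}. They characterize the operators by their matrices in a Gabor frame and deduce the composition theorem; to our knowledge, the expansion has not been obtained in this way. We localize only the symbols, only in momentum, and need no such characterization. Taylor's formula in a scaling parameter is a standard route to the non-magnetic Moyal expansion, see for instance \cite[Appendix~B]{AKN11}. The flux is written as an integral over a parametrized triangle in \cite{IMP07,LMR10}, and the exponential form of the formal series goes back to \cite{Mue99,KO02}. Our contribution is the way these ideas are combined. No result from the cited works is used in the proof.

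\subsection{Main results}

The terms of the expansion are built from an operator acting on functions of $(x',\xi',x'',\xi'')$,
\[
\Lc_0:=\tfrac12\bigl(\nabla_{x'}\cdot\nabla_{\xi''}-\nabla_{\xi'}\cdot\nabla_{x''}\bigr),
\]
and, for $j\ge1$, from the following homogeneous polynomials of degree $j+1$ in $(y,z)\in\R^{2d}$:
\begin{align}
\Lc_j(x,y,z)&:=\sum_{c=1}^jC_{j,c}\,(y\cdot\nabla_x)^{c-1}(z\cdot\nabla_x)^{j-c}\bigl(y\cdot B(x)z\bigr),\label{Lj}\\
C_{j,c}&:=\frac{(-1/2)^{j+1}}{j!\,(j+1)^2}\binom{j+1}{c}\Bigl(\bigl(1-(-1)^{j+1}\bigr)c-\bigl(1-(-1)^c\bigr)(j+1)\Bigr).\notag
\end{align}
We say that a parameter-dependent symbol is $\mathcal O(\kappa)$ in $\Sym{\mu}$ if each of its seminorms in that class is at most $C\kappa$, with $C$ independent of $\eps$ and $\lambda$.

\begin{thm}[Two-parameter expansion, \cite{Lei10}]\label{main}
Let the entries of $B$ be of class $\BC$, let $\rho\in[0,1]$, $f\in\Sym{m_1}$ and $g\in\Sym{m_2}$, and put $m:=m_1+m_2$. Then $f\mw g\in\Sym{m}$, and for every $N\in\N_0$
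\begin{equation}\label{expansion}
f\mw g=\sum_{n=0}^N\sum_{k=0}^n\eps^n\lambda^k\,(f\mw g)_{(n,k)}+R_N .
\end{equation}
The $(n,k)$ term belongs to $\Sym{m-(n+k)\rho}$ and equals
\begin{multline}\label{nk}
(f\mw g)_{(n,k)}(x,\xi)=\sum_{\substack{k_0+\sum_{j=1}^njk_j=n\\ \sum_{j=1}^nk_j=k}}\frac{i^{k_0+k}}{k_0!\,k_1!\cdots k_n!}\\
\times\Lc_0^{k_0}\prod_{j=1}^n\Lc_j(x,-i\nabla_{\xi'},-i\nabla_{\xi''})^{k_j}\,f(x',\xi')\,g(x'',\xi'')\Big|_{\substack{x'=x''=x\\ \xi'=\xi''=\xi}} .
\end{multline}
The remainder $R_N$, given explicitly by \eqref{remainder}, is $\mathcal O(\eps^{N+1})$ in $\Sym{m-(N+1)\rho}$, uniformly in $0<\eps\le1$ and $0\le\lambda\le1$.
\end{thm}

Lein phrases the remainder bound in terms of a precision $\delta\ll1$. His $N$ is the least integer with $\max\{\eps,\lambda\}^{N+1}<\delta$, and the remainder is required to be of that small order and to lie in $\Sym{m-(N+1)\rho}$. Theorem~\ref{main} gives this, since it holds for every $N$. It also covers $\lambda=1$, which is the expansion in $\eps$ alone.

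\begin{remark}
We have $\Lc_1=-\frac12\,y\cdot B(x)z$, so the expansion begins with
\[
f\mw g=fg-\frac{i\eps}{2}\bigl(\nabla_\xi f\cdot\nabla_xg-\nabla_xf\cdot\nabla_\xi g\bigr)+\frac{i\eps\lambda}{2}\,\nabla_\xi f\cdot B\,\nabla_\xi g+R_1 .
\]
The formula for $\Lc_j$ displayed in Theorem~1.1 of \cite{Lei10} has an additional overall minus sign. This is a misprint. The sign in \eqref{Lj} agrees with Appendix~B and with the $(1,1)$ term listed in that paper, and it is forced by the commutation relation $\xi_r\mw\xi_s-\xi_s\mw\xi_r=i\eps\lambda B_{rs}$.
\end{remark}

The same argument gives Lein's expansion in $\lambda$ alone, and shows that the order of the two expansions is immaterial.

\begin{cor}[Expansion in $\lambda$, \cite{Lei10}]\label{cor}
Under the hypotheses of Theorem~\ref{main} there are symbols $(f\mw g)_{(k)}\in\Sym{m-2k\rho}$, depending on $\eps$ but not on $\lambda$, such that
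\begin{align*}
f\mw g-\sum_{k=0}^N\lambda^k(f\mw g)_{(k)}&=\mathcal O\bigl((\eps\lambda)^{N+1}\bigr)&&\text{in }\Sym{m-2(N+1)\rho},\\
(f\mw g)_{(k)}-\sum_{n=k}^N\eps^n(f\mw g)_{(n,k)}&=\mathcal O(\eps^{N+1})&&\text{in }\Sym{m-(N+1+k)\rho},\quad N\ge k.
\end{align*}
\end{cor}

\subsection{Structure}

Section~\ref{sec:window} localizes the symbols, and Section~\ref{sec:amp} contains the basic estimate. The product formula is derived in Section~\ref{sec:product} and expanded in Section~\ref{sec:taylor}. Appendix~\ref{app} evaluates the integral that gives the constants $C_{j,c}$.

\section{Expansion of the product in $\eps$ and $\lambda$}

Throughout, $B$, $f$, $g$ and $m$ are as in Theorem~\ref{main}. We write $w=(y,z)$, $\theta=(p,q)$ and $u=(u_1,u_2)$ for points of $\R^d\times\R^d$. Iterated integrals are evaluated from the inside out.

\subsection{Localization in momentum}\label{sec:window}

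Fix $\chi\in\mathcal C_c^\infty(\R^d)$ with $\int\chi=1$. Put $f_p(x,\xi):=\chi(\xi-p)f(x,\xi)$, so that $f=\int\dd p\,f_p$. Then
\begin{equation}\label{F}
\hat f_p(x,y)=e^{-ip\cdot y}F(x,p,y),\qquad
F(x,p,y):=\frac1{(2\pi)^d}\int\dd\eta\;e^{-iy\cdot\eta}\chi(\eta)\,f(x,p+\eta).
\end{equation}
On the support of $\chi$, the weights $\jb{p+\eta}$ and $\jb p$ are comparable. Integration by parts in $\eta$ therefore gives, for all multi-indices and all $L$,
\begin{equation}\label{Fbound}
\bigl|\partial_x^a\partial_y^b\partial_p^\alpha F(x,p,y)\bigr|\le C\,\jb p^{m_1-|\alpha|\rho}\,\jb y^{-L}.
\end{equation}
By Fourier inversion, $\int\dd y\,e^{-ip\cdot y}F(x,\xi+p,y)=\chi(-p)f(x,\xi)$, and hence
\begin{equation}\label{inversion}
\int\dd p\int\dd y\;e^{-ip\cdot y}F(x,\xi+p,y)=f(x,\xi).
\end{equation}
We define $g_q$ and $G(x,q,z)$ from $g$ in the same way.

\subsection{Amplitudes}\label{sec:amp}

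\begin{defn}[Amplitude]
A smooth function $\Psi(x,\xi,w,\theta)$ is an \emph{amplitude of order $\mu$} if, for all multi-indices $b,\alpha$ and all $L$,
\[
\bigl|\partial_{(x,w)}^b\,\partial_{(\xi,\theta)}^\alpha\Psi\bigr|\le C_{b\alpha L}\,\jb\xi^{\mu-|\alpha|\rho}\,\jb\theta^{M_\alpha}\,\jb w^{-L},
\]
where $M_\alpha$ does not depend on $b$ or $L$. A family of amplitudes is \emph{bounded} if the same constants and exponents serve for all its members. We set
\[
\widetilde\Psi(x,\xi,\theta):=\int\dd w\;e^{-i\theta\cdot w}\,\Psi(x,\xi,w,\theta),
\qquad
J[\Psi](x,\xi):=\int\dd\theta\;\widetilde\Psi(x,\xi,\theta).
\]
\end{defn}

\begin{lem}\label{basic}
If $\Psi$ is an amplitude of order $\mu$ and $\nu\in\N_0^{2d}$, then
\[
J[w^\nu\Psi]=J\bigl[(-i\partial_\theta)^\nu\Psi\bigr]\in\Sym{\mu-|\nu|\rho}.
\]
Bounded families of amplitudes give bounded families of symbols.
\end{lem}

\begin{proof}
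Derivatives in $w$ do not change the exponent $M_\alpha$. Integration by parts in $w$ thus yields, for every $L$,
\begin{equation}\label{decay}
\bigl|\partial_x^a\partial_\xi^\alpha\widetilde\Psi\bigr|\le C\,\jb\xi^{\mu-|\alpha|\rho}\,\jb\theta^{-L}.
\end{equation}
Integrating over $\theta$ shows that $J[\Psi]\in\Sym\mu$, with bounds that depend only on the constants and exponents of $\Psi$.

Next, $w_j\Psi$ and $\partial_{\theta_j}\Psi$ are amplitudes of orders $\mu$ and $\mu-\rho$. The function
\[
\partial_{\theta_j}\widetilde\Psi=\widetilde{\partial_{\theta_j}\Psi}-i\,\widetilde{w_j\Psi}
\]
has integral zero in $\theta$ by \eqref{decay}. Hence $J[w_j\Psi]=J[-i\partial_{\theta_j}\Psi]$, and the claim follows by iteration.
\end{proof}

\subsection{A formula for the magnetic Weyl product}\label{sec:product}

Let $\gamma_\eps(x,y,z)$ be $1/\eps$ times the flux of $B$ through the oriented triangle with corners
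\[
x-\tfrac\eps2(y+z),\qquad x+\tfrac\eps2(y-z),\qquad x+\tfrac\eps2(y+z).
\]
We parametrize this triangle by $x+\eps(sy+tz)$, with $(s,t)$ in $\Delta:=\{-\frac12\le t\le s\le\frac12\}$. This gives
\begin{equation}\label{flux}
\gamma_\eps(x,y,z)=\eps\,y\cdot\bar B(x,\eps w)\,z,
\qquad
\bar B(x,u):=\int_\Delta\dd s\,\dd t\;B(x+su_1+tu_2).
\end{equation}
The entries of $\bar B$ are $\BC$ functions of $(x,u)$. Now define
\begin{equation}\label{Phi}
\Phi(u):=e^{-i\lambda\,u_1\cdot\bar B(x,u)z}\;F\bigl(x-\tfrac12u_2,\,\xi+p,\,y\bigr)\;G\bigl(x+\tfrac12u_1,\,\xi+q,\,z\bigr).
\end{equation}
The dependence on $x,\xi,w,\theta$ and $\lambda$ is suppressed in the notation. Note that $\Phi$ does not depend on $\eps$, and that its first factor equals $e^{-i\lambda\gamma_\eps}$ at $u=\eps w$.

\begin{lem}\label{Phiamp}
For each $\nu\in\N_0^{2d}$, the functions $(\partial_u^\nu\Phi)(\eps w)$ with $\eps,\lambda\in[0,1]$ form a bounded family of amplitudes of order $m$.
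\end{lem}

\begin{proof}
The exponential in \eqref{Phi} has modulus one and does not depend on $(\xi,\theta)$. Each of its derivatives is bounded by a polynomial in $|u|$ and $|w|$, uniformly in $x$ and $\lambda$. At $u=\eps w$, these polynomials are absorbed by the rapid decay of $FG$ in $w$. If $r$ of the derivatives in $(\xi,\theta)$ fall on $F$ and $s$ on $G$, then \eqref{Fbound} contributes the weight
\[
\jb{\xi+p}^{m_1-r\rho}\jb{\xi+q}^{m_2-s\rho}\le C\,\jb\xi^{m-(r+s)\rho}\,\jb\theta^{|m_1|+|m_2|+r+s},
\]
where we used Peetre's inequality $\jb{\xi+p}^t\le2^{|t|/2}\jb\xi^t\jb p^{|t|}$. Derivatives in $x$, $u$ and $w$ do not alter this weight.
\end{proof}

\begin{prop}\label{product}
The operators $\Op(f)$ and $\Op(g)$ map $\Sch(\R^d)$ continuously into itself, and
\[
f\mw g=J\bigl[\Phi(\eps w)\bigr]\in\Sym m .
\]
\end{prop}

\begin{proof}
Fix $\eps$, $\lambda$ and $\varphi\in\Sch(\R^d)$.

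\step{Step 1: Reduction to localized symbols.}
By \eqref{Op} and \eqref{F},
\[
\bigl(\Op(f_p)\varphi\bigr)(v)=\int\dd y\;e^{-ip\cdot y}\Bigl[\Lambda(v,v+y)\,F\bigl(\eps(v+\tfrac y2),p,y\bigr)\,\varphi(v+y)\Bigr].
\]
By \eqref{Fbound}, the bracket is a Schwartz function of $(v,y)$. Each of its seminorms is at most $\jb p^{m_1}$ times a continuous seminorm of $\varphi$. Integration by parts in $y$ therefore bounds each Schwartz seminorm of $\Op(f_p)\varphi$ by $\jb p^{-d-1}$ times a continuous seminorm of $\varphi$. In view of \eqref{superpose}, $\Op(f)=\int\dd p\,\Op(f_p)$ is continuous on $\Sch(\R^d)$. The same applies to $g$, and
\begin{equation}\label{pq}
\Op(f)\,\Op(g)\,\varphi=\iint\dd p\,\dd q\;\Op(f_p)\,\Op(g_q)\,\varphi
\end{equation}
converges absolutely in $\Sch(\R^d)$.

\step{Step 2: Composition of the localized symbols.}
Apply \eqref{Op} twice, with integration variables $y$ and $z$, and abbreviate $x:=\eps\bigl(v+\frac12(y+z)\bigr)$. By Stokes' theorem,
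\[
\Lambda(v,v+y)\,\Lambda(v+y,v+y+z)=e^{-i\lambda\gamma_\eps(x,y,z)}\,\Lambda(v,v+y+z).
\]
Therefore $\bigl(\Op(f_p)\Op(g_q)\varphi\bigr)(v)$ is the absolutely convergent integral
\[
\int\dd w\;\Lambda(v,v+y+z)\,e^{-i\lambda\gamma_\eps(x,y,z)}\,\hat f_p\bigl(x-\tfrac\eps2z,y\bigr)\,\hat g_q\bigl(x+\tfrac\eps2y,z\bigr)\,\varphi(v+y+z).
\]
This has the form \eqref{Op}, with $y+z$ in the role of $y$. So $\Op(f_p)\Op(g_q)=\Op(h_{p,q})$, where
\[
h_{p,q}(x,\xi):=\int\dd w\;e^{i\xi\cdot(y+z)}\,e^{-i\lambda\gamma_\eps(x,y,z)}\,\hat f_p\bigl(x-\tfrac\eps2z,y\bigr)\,\hat g_q\bigl(x+\tfrac\eps2y,z\bigr).
\]
With $\Psi:=\Phi(\eps w)$, equation \eqref{F} shows that $h_{\xi+p,\,\xi+q}(x,\xi)=\widetilde\Psi(x,\xi,\theta)$. Hence $\iint\dd p\,\dd q\;h_{p,q}=J[\Psi]$, and $\iint\dd p\,\dd q\,|h_{p,q}|\le C\jb\xi^m$ by Lemma~\ref{Phiamp} and \eqref{decay}. Now \eqref{pq} and \eqref{superpose} give $\Op(f)\Op(g)=\Op(J[\Psi])$, and $J[\Psi]\in\Sym m$ by Lemma~\ref{basic}.
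\end{proof}

\subsection{Taylor expansion of the product}\label{sec:taylor}

\begin{proof}[Proof of Theorem~\ref{main}]
We expand $\Phi$ at $u=0$ and apply $J$.

\step{Step 1: The remainder.}
Taylor's formula reads
\begin{align*}
\Phi(\eps w)&=\sum_{|\nu|\le N}\frac{\eps^{|\nu|}}{\nu!}\,w^\nu\,(\partial_u^\nu\Phi)(0)+\eps^{N+1}\sum_{|\nu|=N+1}w^\nu\,\Psi_\nu,\\
\Psi_\nu&:=\frac{N+1}{\nu!}\int_0^1\dd\tau\,(1-\tau)^N\,(\partial_u^\nu\Phi)(\tau\eps w).
\end{align*}
By Lemma~\ref{Phiamp}, the $\Psi_\nu$ are amplitudes of order $m$, bounded uniformly in $\eps$ and $\lambda$. By Lemma~\ref{basic},
\begin{equation}\label{remainder}
R_N:=\eps^{N+1}\sum_{|\nu|=N+1}J\bigl[w^\nu\Psi_\nu\bigr]
\end{equation}
is therefore $\mathcal O(\eps^{N+1})$ in $\Sym{m-(N+1)\rho}$. By Proposition~\ref{product}, it remains to apply $J$ to the Taylor coefficients of $\eps\mapsto\Phi(\eps w)$.

\step{Step 2: The $(n,k)$ term.}
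The Taylor series of $-\gamma_\eps$ at $\eps=0$ is $\sum_{j\ge1}\eps^j\Lc_j(x,y,z)$, as is read off from \eqref{flux} in Appendix~\ref{app}. The Taylor series of $\Phi(\eps w)$ is thus the formal power series
\begin{equation}\label{series}
\exp\Bigl(\tfrac\eps2\bigl(y\cdot\nabla_{x''}-z\cdot\nabla_{x'}\bigr)+i\lambda\sum_{j\ge1}\eps^j\Lc_j(x,y,z)\Bigr)\,F(x',\xi+p,y)\,G(x'',\xi+q,z)\Big|_{x'=x''=x}.
\end{equation}
Each coefficient is a finite sum of terms $y^\alpha z^\beta\,\partial_x^aF\,\partial_x^bG$, multiplied by $\BC$ functions of $x$. By Lemma~\ref{basic}, we may replace $y^\alpha z^\beta$ under $J$ by $(-i\partial_p)^\alpha(-i\partial_q)^\beta$. The integral then factorizes, and \eqref{inversion}, applied to derivatives of $f$ and $g$, gives
\[
J\bigl[y^\alpha z^\beta\,\partial_x^aF\,\partial_x^bG\bigr]=\bigl((-i\partial_\xi)^\alpha\partial_x^af\bigr)\,\bigl((-i\partial_\xi)^\beta\partial_x^bg\bigr).
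\]
So $J$ replaces $F,G,y,z$ in \eqref{series} by $f,g,-i\nabla_{\xi'},-i\nabla_{\xi''}$. The exponential becomes
\[
\exp\Bigl(i\eps\Lc_0+i\lambda\sum_{j\ge1}\eps^j\Lc_j(x,-i\nabla_{\xi'},-i\nabla_{\xi''})\Bigr).
\]
These operators commute, since $x$ is only a parameter in them. The coefficient of $\eps^n\lambda^k$ therefore gives \eqref{nk}, and it vanishes for $k>n$. This proves \eqref{expansion}.

Finally, $\Lc_j$ contains exactly $j+1$ momentum derivatives for every $j\ge0$. Each summand of \eqref{nk} thus contains $\sum_{j\ge0}(j+1)k_j=n+k$ of them. Its coefficients are of class $\BC$, so it lies in $\Sym{m-(n+k)\rho}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $\Phi_k(u):=\frac1{k!}\bigl(-i\,y\cdot\bar B(x,u)z\bigr)^k\,\Phi(u)$, so that $\frac1{k!}\partial_\lambda^k\Phi(\eps w)=\eps^k\Phi_k(\eps w)$. Define
\[
(f\mw g)_{(k)}:=\eps^k\,J\bigl[\Phi_k(\eps w)|_{\lambda=0}\bigr].
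\]
The function $\Phi_k$ is a finite sum of terms $w^\nu\,b(x,u)\,\Phi(u)$ with $|\nu|=2k$ and $b\in\BC$. By the Leibniz rule, Lemma~\ref{Phiamp} also holds for $b\,\Phi$. Taylor's formula in $\lambda$ and Lemma~\ref{basic} now give the symbol classes and the first estimate.

For the second estimate, repeat Step~1 above for $\Phi_k|_{\lambda=0}$, with $N-k$ in place of $N$. Including the prefactor $\eps^k$, the remainder carries $\eps^{N+1}$ and $2k+(N-k+1)$ factors of $w$. The coefficient of $\eps^n$ is $J$ applied to the coefficient of $\eps^n\lambda^k$ in \eqref{series}, which is $(f\mw g)_{(n,k)}$.
\end{proof}

\appendix
\section{Taylor coefficients of the flux}\label{app}

By \eqref{flux} and the binomial theorem, the coefficient of $\eps^j$ in the Taylor series of $-\gamma_\eps$ is
\[
-\sum_{c=1}^j\frac{I_{j,c}}{(c-1)!\,(j-c)!}\,(y\cdot\nabla_x)^{c-1}(z\cdot\nabla_x)^{j-c}\bigl(y\cdot B(x)z\bigr),
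\qquad I_{j,c}:=\int_\Delta\dd s\,\dd t\;s^{c-1}t^{j-c}.
\]
Integrating first over $t$, we find
\[
I_{j,c}=\int_{-1/2}^{1/2}\dd s\;s^{c-1}\,\frac{s^{j+1-c}-(-1/2)^{j+1-c}}{j+1-c}
=\frac{(-1/2)^{j+1}}{j+1-c}\Bigl(\frac{1-(-1)^c}{c}-\frac{1-(-1)^{j+1}}{j+1}\Bigr).
\]
Since $\binom{j+1}{c}\big/\bigl(j!\,(j+1)^2\bigr)=1\big/\bigl(c!\,(j+1-c)!\,(j+1)\bigr)$, this gives
\[
-\frac{I_{j,c}}{(c-1)!\,(j-c)!}=C_{j,c}.
\]
The coefficient of $\eps^j$ is therefore the polynomial $\Lc_j$ of \eqref{Lj}.

\begin{thebibliography}{CHP24}

\bibitem[AKN11]{AKN11} L.~Amour, M.~Khodja and J.~Nourrigat. The classical limit of the time dependent Hartree--Fock equation. I. The Weyl symbol of the solution. arXiv:1112.6185.

\bibitem[CHP18]{CHP18} H.~D.~Cornean, B.~Helffer and R.~Purice. A Beals criterion for magnetic pseudodifferential operators proved with magnetic Gabor frames. arXiv:1804.05220.

\bibitem[CHP24]{CHP24} H.~D.~Cornean, B.~Helffer and R.~Purice. Matrix representation of magnetic pseudo-differential operators via tight Gabor frames. \emph{J. Fourier Anal. Appl.} 30, 2024. arXiv:2212.12229.

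\bibitem[CY26]{CY26} J.~J.~Chong and Z.~You. A gauge-covariant semiclassical limit from the magnetic Hartree--Fock equation to the magnetic Vlasov--Poisson equation. arXiv:2609.16511.

\bibitem[DLS22]{DLS22} G.~De~Nittis, M.~Lein and M.~Seri. A magnetic pseudodifferential calculus for operator-valued and equivariant operator-valued symbols. arXiv:2210.05731.

\bibitem[Gr\"o06]{Gro06} K.~Gr\"ochenig. Time-frequency analysis of Sj\"ostrand's class. \emph{Rev. Mat. Iberoam.} 22:703--724, 2006.

\bibitem[IMP07]{IMP07} V.~Iftimie, M.~M\u antoiu and R.~Purice. Magnetic pseudodifferential operators. \emph{Publ. RIMS} 43:585--623, 2007.

\bibitem[KO02]{KO02} M.~V.~Karasev and T.~A.~Osborn. Symplectic areas, quantization, and dynamics in electromagnetic fields. \emph{J. Math. Phys.} 43:756--788, 2002.

\bibitem[Lei10]{Lei10} M.~Lein. Two-parameter asymptotics in magnetic Weyl calculus. \emph{J. Math. Phys.} 51:123519, 2010. References are to the version at arXiv:0809.3199.

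\bibitem[Lei12]{Lei12} M.~Lein. \emph{Semiclassical Dynamics and Magnetic Weyl Calculus}. PhD thesis, arXiv:1202.4668.

\bibitem[LMR10]{LMR10} M.~Lein, M.~M\u antoiu and S.~Richard. Magnetic pseudodifferential operators with coefficients in $C^*$-algebras. \emph{Publ. RIMS} 46:755--788, 2010. arXiv:0901.3704.

\bibitem[MP04]{MP04} M.~M\u antoiu and R.~Purice. The magnetic Weyl calculus. \emph{J. Math. Phys.} 45:1394--1417, 2004.

\bibitem[M\"ul99]{Mue99} M.~M\"uller. Product rule for gauge invariant Weyl symbols and its application to the semiclassical description of guiding center motion. \emph{J. Phys. A} 32:1035--1052, 1999.

\bibitem[Sj\"o94]{Sjo94} J.~Sj\"ostrand. An algebra of pseudodifferential operators. \emph{Math. Res. Lett.} 1:185--192, 1994.

\bibitem[Tho25]{Tho25} M.~H.~Thorn. Magnetic pseudo-differential operators with H\"ormander symbols dominated by tempered weights. arXiv:2511.07184.

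\end{thebibliography}

\end{document}
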